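\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sE}{{\mathsf E}}
\newcommand{\sX}{{\mathsf X}}
\newcommand{\sF}{{\mathsf F}}
\newcommand{\sQ}{{\mathsf Q}}
\newcommand{\sT}{{\mathsf T}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Op}{\operatorname{Op}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\numberwithin{equation}{section}

\title[Sharp thresholds for quasilinear Schr\"odinger equations]
{Quasilinear Schr\"odinger equations with small data and cubic
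nonlinearities: the sharp Sobolev thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marzuola, Metcalfe and Tataru proved small data well-posedness in
$H^s(\R^d)$ for cubic quasilinear Schr\"odinger systems, for
$s>\frac{d+3}2$ if the metric depends only on $u$ and for
$s>\frac{d+5}2$ if it also depends on $\nabla u$. We lower the first
exponent to $\frac{d+2}2$ in every dimension, with no restriction on
how the nonlinearity depends on $\nabla u$, and we show that existence
can fail at $s=\frac{d+2}2$. The second exponent was lowered to
$\frac{d+3}2$ by Ifrim and Tataru, who conjectured that this is
generically sharp for $d\ge2$. We prove their conjecture, and show
that the endpoint is ill-posed as well.
\end{abstract}

\maketitle

\section{Introduction}

This article determines how much Sobolev regularity is needed to solve
cubic quasilinear Schr\"odinger equations with small data. The
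equations are
\begin{equation}\label{quasi}
i\p_tu+g^{jk}(u,\nabla u)\p_j\p_ku=F(u,\nabla u),\qquad u(0)=u_0,
\end{equation}
and
\begin{equation}\label{quasi1}
i\p_tu+\p_jg^{jk}(u)\p_ku=F(u,\nabla u),\qquad u(0)=u_0,
\end{equation}
for $u:\R\times\R^d\to\CC^m$. The real matrix $g$ and the function $F$
are smooth in the real sense, and near the origin
\[
g(y,z)=I_d+O(|y|^2+|z|^2),\qquad F(y,z)=O(|y|^3+|z|^3).
\]
We take $g$ symmetric, since an antisymmetric part can be absorbed
in $F$.

The local theory for general quasilinear Schr\"odinger equations began
with the work of Kenig, Ponce and Vega \cite{KPV} on regular and
decaying data. For cubic interactions, Marzuola, Metcalfe and Tataru
\cite{MMT2} obtained small data well-posedness in $H^s$, with
$s>\frac{d+5}2$ for \eqref{quasi} and $s>\frac{d+3}2$ for
\eqref{quasi1}. See \cite{MMT3,PT} for large data and \cite{SZ} for
another proof. Ifrim and Tataru \cite{IT1,IT2}, who state their
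results for $m=1$, reached $s>\frac{d+3}2$ for \eqref{quasi}, and
$s>\frac{d+1}2$ for the subclass
\begin{equation}\label{quasi0}
i\p_tu+g^{jk}(u)\p_j\p_ku=F(u,\nabla u),\qquad
F\text{ at most quadratic in }\nabla u,\nabla\bar u.
\end{equation}
Indefinite metrics were added in \cite{IPT}.

Two questions remained. First, for \eqref{quasi1} with general $F$ all
of these works require $s>\frac{d+3}2$. Lower exponents were known in
the semilinear case, see \cite{BT,Por}. Second, it was conjectured in
\cite[Section 1.2]{IT2} that for $d\ge2$ the ranges found there are
generically sharp, except possibly for the endpoint. Our main result
answers the first question.

\begin{thm}\label{thm:main}
Let $d,m\ge1$ and $s>\frac{d+2}2$. There is $\epsilon>0$ such that
\eqref{quasi1} is locally well-posed in $H^s(\R^d)$ on the time
interval $[0,1]$ for all data with $\|u_0\|_{H^s}\le\epsilon$.
\end{thm}

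More precisely, there is a solution in $C([0,1];H^s)$, it is unique in
the space $X^s$ of Section~\ref{sec:spaces}, and the map $u_0\mapsto u$
is continuous into $X^s$ and Lipschitz for the $H^{s-1}$ distance. For
$\sigma>s$, $H^\sigma$ regularity propagates provided that $\epsilon$
is also small in terms of $\sigma$. The range of $s$ cannot be
enlarged.

\begin{thm}\label{thm:nonex}
Let $d\ge1$, $m=1$, $g=I_d$ and $F=\exp(|\nabla u|^4)-1$. There are
arbitrarily small $u_0\in H^{\frac{d+2}2}$ for which \eqref{quasi1}
has no distributional solution in $C([0,T];L^2)$, for any $T>0$.
\end{thm}

For the second question let $m=1$ and $d\ge2$. Put $\kappa=1$ for
\eqref{quasi} and $\kappa=0$ for \eqref{quasi0}. Let $G$ be the
quadratic part of $g$ and $F_3$ the cubic part of $F$ at the origin,
and let $\p_y,\p_{z_l}$ be Wirtinger derivatives. We define two real
linear forms in $\zeta\in\CC$. If $\kappa=1$, choose a point $(y,z)$,
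with $z\in\CC e_2$ unless $g$ is independent of $y$, and set
\[
\ell_1(\zeta)=\Re\big(\zeta\,\p_{z_2}G^{11}(y,z)\big),\qquad
\ell_2(\zeta)=\Re\big(\zeta\,(2\p_{z_2}G^{12}-\p_{z_1}G^{22})(y,z)\big).
\]
If $\kappa=0$, choose $y$, put $z=0$, and set
\[
\ell_1(\zeta)=\Re\big(\zeta\,\p_yG^{11}(y)\big),\quad
\ell_2(\zeta)=\Re\big(2\zeta\,\p_yG^{12}(y)
+\p_{z_1}F_3(y,\zeta e_2)-\p_{z_1}F_3(y,0)\big).
\]
We call the equation \emph{nondegenerate} if $\ell_1$ and $\ell_2$ are
linearly independent for some such choice. At $(y,z)=(1,0)$ their
determinant is a nonzero polynomial in the coefficients of $G$ and
$F_3$. Thus nondegeneracy holds outside a proper algebraic set of
Taylor coefficients. Two examples are
\[
i\p_tu+(1+|\nabla u|^2)\Delta u=0,\qquad
i\p_tu+(1+|u|^2)\Delta u=i\bar u\,\p_1u\,\p_2u .
\]

\begin{thm}\label{thm:infl}
Let $d\ge2$ and $m=1$.

a) Suppose that \eqref{quasi} is nondegenerate and
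$2<s\le\frac{d+3}2$. For every $\epsilon>0$ and $k\ge s$ there are
$T\in(0,\epsilon]$ and a solution $u\in C([0,T];H^k)$ with
$u(0)\in C_c^\infty$ and
\[
\|u(0)\|_{H^s}\le\epsilon,\qquad \|u(T)\|_{H^s}\ge\epsilon^{-1}.
\]

b) The same holds for nondegenerate \eqref{quasi0} and
$1<s\le\frac{d+1}2$.
\end{thm}

Hence no solution map which agrees with regular solutions can be
continuous, or even bounded, near the origin of $H^s$. This proves the
conjecture of \cite{IT2} for every $s$ between scaling and the
threshold, and it settles the endpoint. Trapping was suggested there
as the obstruction. Our metrics are nontrapping, and the growth comes
from a large Mizohata integral \cite{Miz} along a single ray.

\begin{cor}
Let $s\ge0$.

a) For $d\ge2$ and $m=1$, all equations \eqref{quasi} are locally
well-posed for small $H^s$ data if and only if $s>\frac{d+3}2$.

b) For $d,m\ge1$, all equations \eqref{quasi1} are locally well-posed
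for small $H^s$ data if and only if $s>\frac{d+2}2$.
\end{cor}

The sufficiency in (a) is the theorem of \cite{IT2}, and the rest is
Theorems \ref{thm:main}--\ref{thm:infl}. We do not determine the
threshold for \eqref{quasi} when $d=1$, where the range
$\frac32<s\le2$ remains open.

The proof of Theorem~\ref{thm:main} keeps the iteration and the wedge
decomposition of \cite{MMT2}, but replaces the fixed cubes in the local
energy norms by moving weights. Using the mass of low frequency waves
as a weight is the mechanism behind the bilinear estimates of
\cite{IT1,IT2}, and it also appears in \cite{SZ}. For balanced
interactions we use an interaction Morawetz estimate \cite{CKSTT} with
a smoothed weight, as in \cite{CGT}. When $d=1$ we instead flatten the
metric, as in \cite{IT1}, and count overlaps of tubes, as in
\cite{Cor}. The use of wave packets to prove ill-posedness goes back to
\cite{Miz}; see \cite{JO,KO} for recent nonlinear results in one
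dimension. What makes Theorem~\ref{thm:infl} possible is that a line
has zero capacity at the threshold regularity, so the amplification
rate along it can be prescribed at no cost in norm.

Section 2 introduces the function spaces, Section 3 contains the
nonlinear estimates, and Section 4 the linear estimate. Theorems
\ref{thm:main}, \ref{thm:nonex} and \ref{thm:infl} are proved in
Sections 5, 6 and 7.

\section{Function Spaces and Notations}\label{sec:spaces}

In Sections 2--5 we fix $s>\frac{d+2}2$, $r=s-1$ and
$0<\delta<r-\frac d2$. Time ranges over $I=[0,T]$ with $T\le1$, and
constants do not depend on $T$. We write $L^pL^q=L^p_tL^q_x$. Let
$1=\sum S_\lambda$, $\lambda\in\{1,2,4,\dots\}$, be a Littlewood--Paley
decomposition in $x$, and put $u_\lambda=S_\lambda u$ and
$u_{\le\lambda}=\sum_{\mu\le\lambda}u_\mu$. A function is \emph{at
frequency $\lambda$} if its spectrum lies in
$\{\lambda/2\le|\xi|\le2\lambda\}$, or in $\{|\xi|\le2\}$ when
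$\lambda=1$.

A \emph{weight of speed $c$} is a function $\rho\ge0$ on $I\times\R$
such that, with $\tilde\rho(t,y)=\int_{-\infty}^y\rho(t,y')\,dy'$,
\begin{equation}\label{weight}
\tilde\rho\le1,\qquad |\p_y\rho|\le\rho,\qquad
|\p_t\tilde\rho|\le c\rho+\beta(t)\quad\text{for some }
\|\beta\|_{L^1(I)}\le1 .
\end{equation}
Then $\rho\le1$ and $\rho(t,y')\le e^{|y-y'|}\rho(t,y)$.

Let $K=K(d)$ be a large constant, to be fixed in Section 4. We denote
by $\W$ the set of functions $0\le\Omega\le1$ on $I\times\R^d$ which,
for every dyadic $\lambda$, admit a bound
$\Omega\le\Omega_1+\Omega_2+\Omega_3$ by nonnegative functions with the
following properties.
\begin{enumerate}
\item For each $j=1,\dots,d$ there is a weight $\rho_j$ of speed
$\lambda/K$ such that $\Omega_1(t,x)\le\rho_j(t,x_j)$.
\item $\|\Omega_2\|_{L^1L^\infty}\le\lambda^{-1}$.
\item $\|\Omega_3\|_{L^2L^2}\le\lambda^{-\frac{d+1}2-\delta}$, and
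$\Omega_3=0$ if $d=1$.
\end{enumerate}
This set is closed under countable convex combinations and under
convolution in $x$ with probability measures. Define
\begin{align*}
\|\Omega\|_W&=\inf\{c>0:|\Omega|/c\in\W\},&
\|a\|_Z&=\||a|^2\|_W^{1/2},\\
\|v\|_X&=\sup_{\|a\|_Z\le1}\|av\|_{L^2L^2},&
\|f\|_Y&=\inf_{|f|\le a\phi}\|a\|_Z\|\phi\|_{L^2L^2}.
\end{align*}
These norms are monotone in the absolute value and do not increase when
$I$ is shortened. By the Cauchy--Schwarz inequality they are countably
subadditive, and convolution with $k\in L^1(\R^d)$ has norm at most
$\|k\|_{L^1}$ on each of them. The definitions give
$\|a\|_{L^\infty}\le\|a\|_Z$ and
\begin{equation}\label{holder}
\begin{gathered}
\|av\|_{L^2L^2}\le\|a\|_Z\|v\|_X,\qquad
\|a\phi\|_Y\le\|a\|_Z\|\phi\|_{L^2L^2},\\
\|\Omega v\|_Y\le\|\Omega\|_W\|v\|_X,\qquad
\|fv\|_{L^1L^1}\le\|f\|_Y\|v\|_X .
\end{gathered}
\end{equation}

At frequency $\lambda$ we use
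\[
\|v\|_{X_\lambda}=\|v\|_{L^\infty L^2}+\lambda^{\frac12}\|v\|_X
+\lambda^{-\frac d2-\delta}\|v\|_Z,\qquad
\|f\|_{Y_\lambda}=\lambda^{-\frac12}\|f\|_Y .
\]
Fix an integer $n\ge1$. A sequence $\omega$ is \emph{admissible} if
$1\le\omega(\lambda)\le\omega(2\lambda)\le2^n\omega(\lambda)$. Set
\[
\|u\|_{X^\sigma_\omega}^2=\sum_\lambda\lambda^{2\sigma}
\omega(\lambda)^2\|u_\lambda\|_{X_\lambda}^2,
\]
and define $Y^\sigma_\omega$ and $H^\sigma_\omega$ in the same way. We
drop $\omega$ when it equals $1$. The space $X^\sigma$ is complete and
embeds in $L^\infty H^\sigma$, and by the choice of $\delta$,
\begin{equation}\label{embed}
\sum_\lambda\|u_\lambda\|_Z\lesssim\|u\|_{X^r}.
\end{equation}
For a fixed integer $N>s+n$ we use the frequency envelope
\[
c_\lambda(u)=\sum_\mu\min\{(\mu/\lambda)^N,(\mu/\lambda)^{1/2}\}\,
\|u_\mu\|_{X_\mu}.
\]
Since $r>\frac12$, Schur's test gives
\begin{equation}\label{schur}
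\sum_\lambda\lambda^{2\sigma}\omega(\lambda)^2c_\lambda(u)^2
\lesssim\|u\|_{X^\sigma_\omega}^2,\qquad\sigma\in\{r,s\}.
\end{equation}

Weights arise as follows. For $v$ at frequency $\lambda$ let
\begin{equation}\label{rhov}
\rho_j[v](t,y)=\int\la y-x_j\ra^{-2}|v(t,x)|^2\,dx .
\end{equation}
Then $|\p_y\rho_j[v]|\le\rho_j[v]$. Writing $v$ as its convolution with
a Schwartz kernel at scale $\lambda^{-1}$, we get
\begin{equation}\label{rhob}
|v(t,x)|^2\lesssim\lambda^d\rho_j[v](t,x_j),\qquad
\rho_j[\nabla v]\lesssim\lambda^2\rho_j[v].
\end{equation}
The primitive of $\rho_j[v]$ has time derivative
$O(\|v\|_{L^2}\|\p_tv\|_{L^2})$, so a multiple of $\rho_j[v]$ is a
weight of speed zero. This gives the crude bound
\begin{equation}\label{crude}
\|v\|_{X_\lambda}\lesssim\lambda^{\frac12}
\big(\|v(0)\|_{L^2}+\|\p_tv\|_{L^1L^2}\big).
\end{equation}
In particular, $X^s$ contains all sufficiently regular solutions.

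\section{Multilinear and nonlinear estimates}

We call a smooth function $\Phi$ \emph{quadratic} if
$\Phi(U)=O(|U|^2)$ near zero. Its values may be real linear maps. We
begin with a Moser type estimate which gains half a derivative.

\begin{prop}
Let $\Phi$ be quadratic and $\|U\|_{X^r}\lesssim1$. Then
\begin{equation}\label{moser}
\|\Phi(U)\|_W\lesssim\|U\|_{X^r}^2,\qquad
\|S_\lambda\Phi(U)\|_{L^2L^2}\lesssim
\lambda^{-\frac12}\|U\|_{X^r}c_\lambda(U).
\end{equation}
\end{prop}

\begin{proof}
The first bound follows from $|\Phi(U)|\lesssim|U|^2$ and
\eqref{embed}. For the second write $\Phi(U)=\sum_\nu\Phi_\nu$, where
\[
\Phi_\nu=\Phi(U_{\le\nu})-\Phi(U_{\le\nu/2})
=\int_0^1\Phi'(U_{\le\nu/2}+\theta U_\nu)U_\nu\,d\theta .
\]
Let $a=\sum_\mu\sum_{j\le N+1}\mu^{-j}|\nabla^jU_\mu|$, so that
$\|a\|_Z\lesssim\|U\|_{X^r}$. The chain rule gives
$|\nabla^j\Phi_\nu|\lesssim a\sum_{i\le j}\nu^{j-i}|\nabla^iU_\nu|$ for
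$j\le N+1$. Using this with $j=0$ and $j=N+1$, together with
\eqref{holder}, we obtain
\[
\|S_\lambda\Phi_\nu\|_{L^2L^2}\lesssim\min\{1,(\nu/\lambda)^{N+1}\}\,
\nu^{-\frac12}\|U\|_{X^r}\|U_\nu\|_{X_\nu}.
\]
It remains to sum over $\nu$.
\end{proof}

The trilinear estimates are now short.

\begin{prop}
Let $A=\Phi(U)$ with $\Phi$ and $U$ as above. Then
\begin{equation}\label{tri}
\lambda\|S_\lambda(Av)\|_{Y_\lambda}+\|S_\lambda(A\nabla v)\|_{Y_\lambda}
\lesssim\|U\|_{X^r}^2c_\lambda(v)+\|U\|_{X^r}\|v\|_{X^r}c_\lambda(U).
\end{equation}
\end{prop}

\begin{proof}
For $\mu>\lambda/8$, \eqref{holder} and \eqref{moser} give
\[
\lambda\|Av_\mu\|_{Y_\lambda}+\|A\nabla v_\mu\|_{Y_\lambda}
\lesssim(\mu/\lambda)^{\frac12}\|U\|_{X^r}^2\|v_\mu\|_{X_\mu},
\]
which sums to the first term. If $\phi$ has spectrum in
$\{|\xi|\le\lambda/4\}$ and $\lambda\ge8$, only the frequencies of $A$
comparable to $\lambda$ contribute to $S_\lambda(A\phi)$. Hence
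\begin{equation}\label{low}
\|S_\lambda(A\phi)\|_{Y_\lambda}\lesssim
\lambda^{-1}\|U\|_{X^r}c_\lambda(U)\|\phi\|_Z .
\end{equation}
Apply this to $v_{\le\lambda/8}$ and $\nabla v_{\le\lambda/8}$, and use
\eqref{embed}.
\end{proof}

We also need commutators with $L_g=i\p_t+\p_jg^{jk}\p_k$.

\begin{prop}
a) Let $\Theta$ be convolution with a kernel $k$ such that
$\|k\|_{L^1}+\||x|\nabla k\|_{L^1}\lesssim1$. Then
\begin{equation}\label{comm}
\|[L_g,\Theta]v\|_Y\lesssim\|\nabla g\|_W\|\nabla v\|_X .
\end{equation}
b) If $g=g(w)$ with $\|w\|_{X^s}\lesssim1$, then
\begin{equation}\label{comm2}
\|[L_g,S_\lambda]u\|_{Y_\lambda}\lesssim\|w\|_{X^s}^2c_\lambda(u)
+\|w\|_{X^s}c_\lambda(w)\min\{\|u\|_{X^s},\lambda\|u\|_{X^r}\}.
\end{equation}
\end{prop}

\begin{proof}
We have $[L_g,\Theta]=\p_j[g^{jk},\Theta]\p_k$, and $\p_j[g,\Theta]$
has kernel
\[
\p_jk(x-y)(g(x)-g(y))+k(x-y)\p_jg(x).
\]
Thus $|[L_g,\Theta]v|\le\int|\nabla g|(x-y')|\nabla v|(x-y)\,d\pi(y,y')$
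for a measure $\pi$ of mass $O(1)$. By the Cauchy--Schwarz inequality
this is at most $a\phi$, where
\[
a^2=\int|\nabla g|(x-y')\,d\pi,\qquad
\phi^2=\int|\nabla g|(x-y')|\nabla v|^2(x-y)\,d\pi .
\]
Translation invariance and \eqref{holder} give \eqref{comm}.

In (b), $\nabla g$ is a quadratic function of $(w,\nabla w)$, so
$\|\nabla g\|_W\lesssim\|w\|_{X^s}^2$. Applying \eqref{comm} to each
$u_\mu$ with $\mu>\lambda/8$ gives the first term. What remains is
$-S_\lambda\p_j((g-I_d)^{jk}\p_ku_{\le\lambda/8})$, to which we apply
\eqref{low} and \eqref{embed}.
\end{proof}

\section{Local Energy Decay}

In this section $g$ is a real symmetric matrix with
\begin{equation}\label{gsmall}
\|g-I_d\|_W+\|\nabla g\|_W\le\epsilon_1\ll1 .
\end{equation}
If $d=1$ we assume in addition that
\begin{equation}\label{gtime}
\p_tg=\p_xq_1+q_0,\qquad\|q_i\|_W+\|q_i\|_{L^\infty L^1}\le1,\qquad
q_1\text{ continuous in }x .
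\end{equation}

\begin{prop}\label{p:led}
Let $v\in W^{1,\infty}(I;L^2)$ be at frequency $\lambda$, and let
$L_gv=f$. Then
\begin{equation}\label{led}
\|v\|_{X_\lambda}\lesssim\|v(0)\|_{L^2}+\|f\|_{Y_\lambda}.
\end{equation}
\end{prop}

We may take $v$ scalar. Put $M=|v|^2$, $P_k=\Im(\bar v\p_kv)$ and
$E_{jk}=\Re(\p_j\bar v\,\p_kv)$. Then
\begin{equation}\label{mass}
\p_tM+2\p_j(g^{jk}P_k)=2\Im(\bar vf).
\end{equation}
For a real vector field $b$, integration by parts gives
\begin{multline}\label{mom}
\frac d{dt}\int b\cdot P\,dx=\int\p_tb\cdot P+2g^{jk}\p_jb^lE_{kl}
+\tfrac12g^{jk}\p_j(\dv b)\,\p_kM\\
-b^l\p_lg^{jk}E_{jk}+\Re\big(\bar f\,(2b\cdot\nabla v+v\dv b)\big)\,dx .
\end{multline}
We abbreviate
\[
\sE=\|v\|_{L^\infty L^2},\quad\sX=\lambda^{\frac12}\|v\|_X,\quad
\sF=\|f\|_{Y_\lambda},\quad\sQ=\sE^2+\sF\sX+\epsilon_1\sX^2 .
\]
Both $\sE$ and $\sX$ are finite. By \eqref{holder}, for $j,k\in\{0,1\}$,
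\begin{equation}\label{errors}
\iint|f||\nabla^jv|\lesssim\lambda^j\sF\sX,\quad
\iint(|g-I_d|+|\nabla g|)|\nabla^jv||\nabla^kv|
\lesssim\epsilon_1\lambda^{j+k-1}\sX^2 .
\end{equation}

\begin{lemma}\label{l:slow}
If $K$ is large enough, then $\lambda\iint\Omega_1|v|^2\lesssim\sQ$ for
every $\Omega_1$ as in property (1) of Section~\ref{sec:spaces}.
\end{lemma}

\begin{proof}
For $\lambda\le K$ use $\Omega_1\le1$. For $\lambda>K$ write
$v=\sum_j\Theta_jv$, where $\Theta_j$ is a smooth multiplier at scale
$\lambda$ supported where $|\xi_j|\gtrsim\lambda$. It suffices to bound
$\lambda\iint\rho(t,x_1)|w|^2$ for $w=\Theta_1v$ and $\rho$ a weight of
speed $\lambda/K$. By \eqref{comm},
$\|L_gw\|_{Y_\lambda}\lesssim\sF+\epsilon_1\sX$.

Let $\sT<\infty$ be the supremum of $\iint\rho|\p_1w|^2$ over all such
weights. The functions $\lambda w$ and $\nabla w$ are convolutions of
$\p_1w$ with kernels of bounded $L^1$ norm, and translates of weights
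are weights. Hence
\[
\iint\rho\,(\lambda^2|w|^2+|\nabla w|^2)\le C(d)\,\sT .
\]
Apply \eqref{mom} to $w$ with $b=\tilde\rho(t,x_1)e_1$ and integrate in
time. The second term on the right is
$2\iint\rho|\p_1w|^2+O(\epsilon_1\sT)$. By \eqref{weight}, the first is
$O(K^{-1}\sT+\lambda\sE^2)$ and the third is $O(\lambda^{-1}\sT)$. The
last two terms and the boundary terms are $O(\lambda\sQ)$ by
\eqref{errors}. Taking the supremum over $\rho$ gives
\[
\sT\le C(d)\big((K^{-1}+\epsilon_1)\sT+\lambda\sQ\big).
\]
We now fix $K$ large, and conclude that $\sT\lesssim\lambda\sQ$.
\end{proof}

\begin{lemma}\label{l:L4}
If $d\ge2$, then
$\|v\|_{L^4L^4}^4\lesssim\lambda^{d-1}\log(2\lambda)\,\sE^2\sQ$.
\end{lemma}

\begin{proof}
For dyadic $2\le\mu\le8\lambda$ let $\varphi(x)=\mu^{-2}\varphi_0(\mu x)$,
where $\varphi_0=|x|*e^{-|x|^2}$. This function is even and convex, and
$|\nabla\varphi|+|\nabla^2\varphi|+\lambda^{-1}|\nabla^3\varphi|\lesssim1$.
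The Fourier transform of $\Delta\varphi$ is positive, and is
$\gtrsim\mu^{-d}$ for $|\xi|\le2\mu$. Use \eqref{mom} with
$b=\nabla\varphi*M$. Then
$|b|+|\nabla b|+\lambda^{-1}|\nabla^2b|\lesssim\sE^2$, and by
\eqref{mass}
\[
\p_tb^l=-2\p_j\p_l\varphi*(g^{jk}P_k)+2\p_l\varphi*\Im(\bar vf).
\]
Integrate in time. By \eqref{errors} and
$\|P\|_{L^\infty L^1}\lesssim\lambda\sE^2$, the boundary terms and all
terms containing $f$, $g-I_d$ or $\nabla g$ are $O(\lambda\sE^2\sQ)$.
The remaining expression is the time integral of
\begin{multline*}
2\iint\p_j\p_l\varphi(x-y)\big(E_{jl}(x)M(y)-P_l(x)P_j(y)\big)\,dx\,dy\\
+\frac12\iint\Delta\varphi(x-y)\nabla M(x)\cdot\nabla M(y)\,dx\,dy .
\end{multline*}
The first integral is nonnegative. To see this, symmetrize in $x,y$,
diagonalize the Hessian, and use $|e\cdot P|\le|v||e\cdot\nabla v|$.
The second is $\gtrsim\mu^{2-d}\|S_\mu M\|_{L^2}^2$. Therefore
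$\|S_\mu M\|_{L^2L^2}^2\lesssim\lambda\mu^{d-2}\sE^2\sQ$. Sum over
$\mu$, noting that $\|S_1M\|_{L^2}\lesssim\sE^2$ and that $M$ has no
frequencies above $4\lambda$.
\end{proof}

The two lemmas give $\lambda\iint\Omega|v|^2\lesssim\sQ$ for every
$\Omega\in\W$, that is, $\sX^2\lesssim\sQ$. From \eqref{mass} we have
$\sE^2\le\|v(0)\|_{L^2}^2+2\sF\sX$. For small $\epsilon_1$ it follows
that $\sE+\sX\lesssim\|v(0)\|_{L^2}+\sF$. From now on we normalize so
that $\sE+\sX+\sF\lesssim1$. It remains to estimate $\|v\|_Z$, and in
one dimension we need a substitute for Lemma~\ref{l:L4}.

\begin{lemma}\label{l:1d}
If $d=1$, then $\|v\|_{L^2L^\infty}^2\lesssim\log(2\lambda)$.
\end{lemma}

\begin{proof}
By \eqref{gtime}, $\p_t(g^{-1/2})=\p_xp_1+p_0$, where
\[
p_1=-\tfrac12g^{-3/2}q_1,\qquad
p_0=-\tfrac12g^{-3/2}q_0+\tfrac12q_1\p_x(g^{-3/2})
\]
are bounded in $W\cap L^\infty L^1$. Let $y=\int_0^xg^{-1/2}\,dx'$.
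Then $\p_ty=p_1+b$, where $b$ is real and bounded and $\p_xb=p_0$. The
function $w(t,y)=v(t,x)$ solves
\[
iw_t+w_{yy}+ibw_y=\tilde f,\qquad
|\tilde f|\lesssim|f|+(|\p_xg|+|p_1|)|\p_xv| .
\]
Fix $\chi\in C_c^\infty(-1,1)$ with integral one, and set
\[
T_\chi w(t,z,\eta)=\int e^{-i\eta y}\chi(y)w(t,z+y)\,dy,\qquad
c=T_\chi w .
\]
Since $(\p_z-i\eta)T_\chi=-T_{\chi'}$, we find that
$i(\p_t+2\eta\p_z)c+(\eta^2-\eta b(t,z))c=e$, where
\[
e=T_\chi\tilde f-T_{\chi''}w+ib(t,z)T_{\chi'}w
-iT_\chi\big((b-b(t,z))w_y\big).
\]
Hence $|(\p_t+2\eta\p_z)|c|^2|\le2|c||e|$.

Write $a^\sharp(t,x)=\sup_{|x'-x|\le4}|a(t,x')|$. As $\Omega_3=0$ in one
dimension, this operation is bounded on $W$ and on $Z$. So
$|\tilde f|+p_0^\sharp|\p_xv|\le a\phi$ with $\|a\|_Z\le1$ and
$\|\phi\|_{L^2L^2}\lesssim\lambda^{1/2}$. With $J=[z-1,z+1]$,
Plancherel's theorem in $\eta$ gives
\[
\int|c||e|\,d\eta\lesssim\|w\|_{L^2(J)}^2
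+\|\phi\|_{L^2(J)}\|a^\sharp w\|_{L^2(J)} .
\]
The integral of the right side in $t$ and $z$ is $O(1)$. Consequently
\[
C(z,\eta):=\sup_t|c(t,z+2\eta t,\eta)|\quad\text{satisfies}\quad
\|C\|_{L^2(\R^2)}\lesssim1 .
\]

Fourier inversion gives
$|w(t,y)|\lesssim\int_{|z-y|\le1}\int|c(t,z,\eta)|\,d\eta\,dz$. The
region $|\eta|>\lambda^2$ contributes $O(1)$, because
$\|\eta c\|_{L^2_\eta}\lesssim\|w\|_{H^1}\lesssim\lambda$. So for any
measurable function $y(t)$,
\[
|w(t,y(t))|\lesssim1+\iint_{R_t}C\,dz\,d\eta,\qquad
R_t=\{|\eta|\le\lambda^2,\ |z+2\eta t-y(t)|\le1\}.
\]
Now $|R_t\cap R_{t'}|\lesssim\min\{\lambda^2,|t-t'|^{-1}\}$. By a
$TT^*$ argument and Schur's test, the last integral has squared $L^2(I)$
norm $O(\log(2\lambda))$.
\end{proof}

We can now finish the proof of Proposition~\ref{p:led}. We must show
that $\|M\|_W\lesssim\lambda^{d+2\delta}$. Certainly
$M\lesssim\lambda^d$. Let $\mu$ be the dyadic parameter in the
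definition of $\W$, and let $\rho=\rho_j[v]$. By \eqref{mass} and
\eqref{rhob},
\[
\tilde\rho\lesssim1,\qquad
|\p_t\tilde\rho|\le C_1\lambda\rho+C_1\int|v||f|\,dx,
\]
and the last term is bounded in $L^1(I)$. If $\mu\ge C_1K\lambda$, a
fixed multiple of $\rho$ is therefore a weight of speed $\mu/K$, and
\eqref{rhob} gives $M\lesssim\lambda^d\Omega_1$. If $\mu<C_1K\lambda$,
Lemmas \ref{l:L4} and \ref{l:1d} give
\[
\|M\|_{L^2L^2}\lesssim\lambda^{d+2\delta}\mu^{-\frac{d+1}2-\delta}
\quad(d\ge2),\qquad
\|M\|_{L^1L^\infty}\lesssim\lambda^{1+2\delta}\mu^{-1}\quad(d=1).
\]
This proves \eqref{led}.\qed

\section{Proof of Theorem \ref{thm:main}}

We first sum the dyadic estimates.

\begin{prop}\label{p:lin}
Let $g=g(w)$, where $w$ solves
$L_{g(\tilde w)}w=F(\tilde w,\nabla\tilde w)$ and
$\|w\|_{X^s}+\|\tilde w\|_{X^s}\ll1$. Let $L_gu=f\in L^\infty H^{-2}$.
If the left sides are finite, then
\begin{align}
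\|u\|_{X^r}&\lesssim\|u(0)\|_{H^r}+\|f\|_{Y^r},\label{lin1}\\
\|u\|_{X^s_\omega}&\lesssim\|u(0)\|_{H^s_\omega}+\|f\|_{Y^s_\omega}
+\|w\|_{X^s}\|u\|_{X^s}\|w\|_{X^s_\omega}.\label{lin2}
\end{align}
\end{prop}

\begin{proof}
Condition \eqref{gsmall} follows from \eqref{moser}. If $d=1$, the
equation for $w$ gives \eqref{gtime} with
\[
q_1=g'(w)[ig(\tilde w)w_x],\qquad
q_0=-g''(w)[w_x,ig(\tilde w)w_x]-g'(w)[iF(\tilde w,\tilde w_x)],
\]
which are quadratic functions of $(w,w_x,\tilde w,\tilde w_x)$. Apply
Proposition~\ref{p:led} to $L_gu_\lambda=f_\lambda+[L_g,S_\lambda]u$,
use \eqref{comm2}, and sum with \eqref{schur}. The terms with a factor
$\|w\|_{X^s}^2$ are absorbed on the left.
\end{proof}

Next we record two consequences of \eqref{tri} and \eqref{schur}, for
functions which are bounded by $\epsilon\le1$ in $X^s$. With
$U=(u,\nabla u)$ we can write $F(U)=\Phi(U)U$, where $\Phi$ is
quadratic. Hence
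\begin{equation}\label{Fbd}
\|F(u,\nabla u)\|_{Y^s_\omega}\lesssim\epsilon^2\|u\|_{X^s_\omega}.
\end{equation}
If $v=u^1-u^2$, the expression
\[
D=F(u^1,\nabla u^1)-F(u^2,\nabla u^2)
-\p_j\big((g^{jk}(u^1)-g^{jk}(u^2))\p_ku^3\big)
\]
has the form $A_0v+A_1\nabla v+\nabla(A_2v)$. Here the $A_i$ are
quadratic functions of $u^1,u^2,u^3$ and their gradients. Hence
\begin{equation}\label{Dbd}
\|D\|_{Y^r}\lesssim\epsilon^2\|v\|_{X^r}.
\end{equation}

\subsection{The iteration}
Let $u_0\in H^\infty$ with $\|u_0\|_{H^s}\lesssim\epsilon$. Starting
from $u^{(0)}=0$, solve
\[
L_{g(u^{(j)})}u^{(j+1)}=F(u^{(j)},\nabla u^{(j)}),\qquad
u^{(j+1)}(0)=u_0 .
\]
Each step is a linear problem for a self-adjoint elliptic operator with
smooth coefficients, whose $k$th power has domain $H^{2k}$ at all
times. It has a solution in $C^\infty(I;H^\infty)$, see \cite{Kato}. By
\eqref{crude}, all the norms of this solution are finite.

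Induction with \eqref{lin2} and \eqref{Fbd} gives first
$\|u^{(j)}\|_{X^s}\lesssim\epsilon$, and then
\begin{equation}\label{unif}
\|u^{(j)}\|_{X^s_\omega}\lesssim\|u_0\|_{H^s_\omega}
\end{equation}
uniformly in $j$ and in admissible $\omega$. By \eqref{lin1} and
\eqref{Dbd},
\[
\|u^{(j+1)}-u^{(j)}\|_{X^r}\lesssim\epsilon^2\|u^{(j)}-u^{(j-1)}\|_{X^r}.
\]
Together with \eqref{unif} for $\omega(\lambda)=\lambda$, this shows
that the iterates converge in $X^s$. The limit solves \eqref{quasi1}
and satisfies \eqref{unif}. The same two estimates show that any two
solutions which are small in $X^s$ satisfy
\begin{equation}\label{lip}
\|u^1-u^2\|_{X^r}\lesssim\|u^1(0)-u^2(0)\|_{H^r}.
\end{equation}

\subsection{Rough data and uniqueness}
Any compact subset of $H^s$ is bounded in $H^s_\omega$ for some
admissible $\omega$ tending to infinity. For solutions with smooth
small data in such a bounded set, \eqref{unif} and \eqref{lip} give,
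for every $\lambda$,
\begin{equation}\label{cont}
\|u^1-u^2\|_{X^s}\lesssim\lambda\|u^1(0)-u^2(0)\|_{H^r}
+\omega(\lambda)^{-1}.
\end{equation}
If $\|u_0\|_{H^s}\le\epsilon$, the solutions with data $(u_0)_{\le\mu}$
are therefore Cauchy in $X^s$. Their limit is a solution in
$C(I;H^s)$. The bounds \eqref{unif} and \eqref{cont} pass to the limit.
Applying \eqref{cont} to a convergent sequence of data proves
continuous dependence. The choice $\omega(\lambda)=\lambda^{\sigma-s}$,
with $n\ge\sigma-s$, gives the propagation of $H^\sigma$ regularity.

Finally, let $\tilde u\in X^s$ be another solution, not necessarily
small, which agrees with $u$ on $[0,T_*]$. By \eqref{crude} and
dominated convergence, the $X^s$ norm of $\tilde u-u$ on $[0,T]$ tends
to zero as $T\downarrow T_*$. So $\tilde u$ is small on a longer
interval, and there \eqref{lip} gives $\tilde u=u$. This proves
uniqueness.\qed

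\section{Proof of Theorem \ref{thm:nonex}}

Define a real function $u_0$, of size $O(\epsilon)$ in
$H^{\frac{d+2}2}$, by
\[
\hat u_0(\xi)=-i\epsilon\,\xi_1\la\xi\ra^{-d-2}
\big(\log(2+|\xi|)\big)^{-2/3}.
\]
Let $\psi\in C_c^\infty(B_1)$ satisfy $\psi\ge0$, $\hat\psi\ge0$ and
$\int\psi=1$, and put $\psi_\lambda=\lambda^d\psi(\lambda x)$. For large
$\lambda$ we have
$\int\psi_\lambda\p_1u_0\gtrsim\epsilon(\log\lambda)^{1/3}$.

Suppose that $u\in C([0,T];L^2)$ is a distributional solution, so that
$\nabla u$ and $F$ are locally integrable in $(0,T)\times\R^d$. As $F$
is real,
\[
\p_t\Re u=-\Delta\Im u,\qquad \p_t\Im u=\Delta\Re u-F .
\]
Testing the second equation against a fixed cutoff and using $F\ge0$
gives $\int_0^T\int_{B_1}F<\infty$. By the first equation,
$\int\psi_\lambda\p_1\Re u$ has time derivative $O(\lambda^{3+d/2})$.
Hence $\int\psi_\lambda|\nabla u|\gtrsim\epsilon(\log\lambda)^{1/3}$ for
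almost every $t\le\lambda^{-d-3}$. Jensen's inequality then gives
\[
\int_0^T\int_{B_1}F\gtrsim\lambda^{-2d-3}
\Big(\exp\big(c\epsilon^4(\log\lambda)^{4/3}\big)-1\Big).
\]
The right side tends to infinity with $\lambda$, a contradiction.\qed

\section{Proof of Theorem \ref{thm:infl}}

We treat both parts together, so $1+\kappa<s\le s_*:=\kappa+\frac{d+1}2$.
Let
\[
\cR(u)=i\p_tu+g^{jk}\p_j\p_ku-F .
\]
Its linearization at $u$ is
\begin{equation}\label{linz}
\cR'(u)v=i\p_tv+g_u^{jk}\p_j\p_kv+B_u\cdot\nabla v+C_u\cdot\nabla\bar v
+D_uv+D_u'\bar v,
\end{equation}
where $g_u=g(u,\nabla u)$ and
$B_u^l=(\p_{z_l}g^{jk})\p_j\p_ku-\p_{z_l}F$. The coefficients
$C_u^l,D_u,D_u'$ are given by the same formula with $\bar z_l,y,\bar y$
in place of $z_l$.

We construct a small background which strongly amplifies waves moving
along the segment $\Sigma=[-e_1,e_1]$. We then send a wave packet of
frequency $h^{-1}$ through it, and show that an exact solution stays
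close to the resulting approximate solution.

\subsection{The background}

\begin{lemma}\label{l:back}
For every small $\epsilon>0$ and every $\Gamma_0>0$ there are
$w\in C_c^\infty(B_3)$ and $\xi=e_1+O(\epsilon^2)\in\R^d$ with the
following properties.

(i) $\|w\|_{H^{s_*}}\lesssim\epsilon$ and
$|g_w-I_d|+|x\cdot\nabla g_w|\lesssim\epsilon^2$, uniformly in
$\Gamma_0$.

(ii) On $\Sigma$ we have $g_w\xi=e_1$. In a neighborhood of $\Sigma$,
the function $g_w^{jk}\xi_j\xi_k$ equals a constant $p_0>0$, and
\[
\Gamma:=\p_jg_w^{jk}\xi_k-\Re(B_w\cdot\xi)\ge\Gamma_0 .
\]
\end{lemma}

\begin{proof}
Take $(y,z)$ from the definition of nondegeneracy, and put
$\xi=g(\epsilon y,\epsilon z)^{-1}e_1$. Near $\Sigma$ we look for
\[
w=\epsilon(y+z\cdot x)+\psi(x_2),\qquad\psi=O(|x_2|^{\kappa+1}).
\]
By the restriction on $z$, the metric $g_w$ then depends only on $x_2$,
and $g_w\xi=e_1$ on $\Sigma$. Let $\zeta=\psi^{(\kappa+1)}(0)$. On
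$\Sigma$, both $\p_2(g_w^{jk}\xi_j\xi_k)$ and $\Gamma$ are real affine
functions of $\zeta$. Their linear parts are
\[
\ell_1^\epsilon=2\epsilon\ell_1+O(\epsilon^2),\qquad
\ell_2^\epsilon=\epsilon\ell_2+O(\epsilon^2),
\]
which are independent for small $\epsilon$. Let $\zeta_1,\zeta_2$ be
the dual basis of $\CC$. For a large real number $\beta$, set
\[
\psi^{(\kappa)}(x_2)=\mu(x_2)\zeta_1+\beta x_2\zeta_2,\qquad
\mu\text{ real},\quad\mu(0)=0 .
\]
At $x_2=0$ the derivative of $g_w^{jk}\xi_j\xi_k$ with respect to $\mu$
is $\ell_1^\epsilon(\zeta_1)=1$. So the equation
$g_w^{jk}\xi_j\xi_k=p_0$ can be solved for $\mu$, as a smooth function
of $x_2$ if $\kappa=0$ and of $(x_2,\psi)$ if $\kappa=1$. In the second
case we solve the resulting ordinary differential equation with
$\psi(0)=0$. In both cases we obtain a smooth $\psi$ near $0$, and
$\Gamma=\beta+O(1)$ on $\Sigma$. This gives (ii).

To obtain (i), write $\psi=x_2^{\kappa+1}\tilde\psi(x_2)$ and extend
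$\tilde\psi$ smoothly. Let $x'=(x_2,\dots,x_d)$. Take
$\chi\in C_c^\infty(B_3)$ equal to $1$ on $B_2$, and
$\vartheta\in C_c^\infty(\R^{d-1})$ equal to $1$ near $0$. Define
\[
w=\chi(x)\Big(\epsilon(y+z\cdot x)
+\tilde\psi(x_2)\,\frac1n\sum_{j=n+1}^{2n}\phi_j(x')\Big),\qquad
\phi_j=x_2^{\kappa+1}\vartheta(2^jx').
\]
This has the required form near $\Sigma$. Since
$s_*=\kappa+1+\frac{d-1}2$, scaling gives
$\|\phi_j\|_{H^{s_*\pm1}(\R^{d-1})}\lesssim2^{\pm j}$. Thus
$|\la\phi_j,\phi_k\ra_{H^{s_*}}|\lesssim2^{-|j-k|}$, and the average of
the $\phi_j$ is $O(n^{-1/2})$ in $H^{s_*}(\R^{d-1})$. Moreover $\phi_j$
and $x'\cdot\nabla\phi_j$ are $O(2^{-j})$ in $C^\kappa$. So (i) holds
once $n$ is large in terms of $\epsilon$ and $\psi$.
\end{proof}

Fix $w$ and $\xi$ with $\Gamma_0=2\log(1/\epsilon)$. From now on
constants may depend on $w$, but not on the small parameter $h$.

\subsection{The approximate solution}
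In time $0\le\tau\le1$, the flow of the vector field $2g_w\xi$ carries
$-e_1$ along $\Sigma$ to $e_1$. Let $\mathcal T\subset[0,1]\times\R^d$
be the tube swept out by a closed ball about $-e_1$, so small that the
tube stays in the neighborhood in Lemma~\ref{l:back}(ii). Fix a smooth
$a_0$ supported in this ball with $\|a_0\|_{L^2}=\epsilon$.

We use functions $V(\tau,x,\theta)$ which are $2\pi$-periodic in
$\theta$, evaluated at
\[
\tau=t/h,\qquad\theta=(\xi\cdot x-p_0\tau)/h .
\]
Thus $\p_t$ acts as $h^{-1}\p_\tau-h^{-2}p_0\p_\theta$, and $\nabla$ as
$\nabla_x+h^{-1}\xi\p_\theta$. Let $\cS$ be the class of $h$-dependent
families $V$ which are bounded in $C^\infty$, supported in $|x|\le3$,
and independent of $\theta$ outside $\mathcal T$. Let $\cS^0$ consist
of those independent of $\theta$ everywhere. Put
$\alpha=\min\{1,s-1-\kappa\}>0$.

\begin{lemma}\label{l:wkb}
For every $N$ there is a function
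\begin{equation}\label{uapp}
u^a\in w+h\cS^0+h^sa(\tau,x)e^{i\theta}+h^{s+\alpha}\cS,\qquad
\cR(u^a)\in h^N\cS,
\end{equation}
where $a$ is smooth, independent of $h$, supported in $\mathcal T$, and
satisfies $a(0)=a_0$ and $\|a(1)\|_{L^2}\ge\epsilon^{-1}$.
\end{lemma}

\begin{proof}
Let $w_1=i\cR(w)$, so that $\cR(w+h\tau w_1)\in h\cS^0$. All our
approximations lie in the convex class
\[
\mathcal U=w+h\tau w_1+h^2\cS^0+h^s\cS .
\]
Recall that for $\kappa=0$ the metric depends only on $u$, and $B_u,C_u$
only on $(u,\nabla u)$. So for either value of $\kappa$ and any
$u\in\mathcal U$, Taylor's formula gives
\[
g_u\in g_w+h\tau\dot g+h^{1+\alpha}\cS,\qquad
B_u-B_w,\ C_u-C_w\in h^\alpha\cS,\qquad D_u,D_u'\in h^{\alpha-1}\cS,
\]
where $\dot g(x)$ is a fixed real matrix. Since
$g_w^{jk}\xi_j\xi_k=p_0$ on $\mathcal T$, \eqref{linz} yields, for
$V\in\cS$,
\[
\cR'(u)V\in h^{-2}L_0V+h^{-1}L_1V+h^{\alpha-1}\cS,
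\]
where $L_0=p_0(\p_\theta^2-i\p_\theta)$ and
\[
L_1V=i\p_\tau V+2(g_w\xi)\cdot\nabla_x\p_\theta V
+\tau\dot g^{jk}\xi_j\xi_k\p_\theta^2V+(B_w\cdot\xi)\p_\theta V
+(C_w\cdot\xi)\p_\theta\bar V .
\]
The operator $L_0$ multiplies $e^{in\theta}$ by $p_0n(1-n)$. Also
\[
L_1(ae^{i\theta})=i(\mathcal Ya)e^{i\theta}-i(C_w\cdot\xi)\bar ae^{-i\theta},
\quad
\mathcal Y=\p_\tau+2(g_w\xi)\cdot\nabla+B_w\cdot\xi
+i\tau\dot g^{jk}\xi_j\xi_k .
\]

Let $H\in\cS$ have Fourier coefficients $H_n$ in $\theta$. Solve
$i\p_\tau V_0=H_0$ with zero data, and $i\mathcal YV_1=H_1$ with data
$0$ or $a_0$. Then $V_1$ is supported in $\mathcal T$. The function
$H-L_1(V_0+V_1e^{i\theta})$ has no modes $0$ and $1$, so it equals
$L_0V_*$ for some $V_*\in\cS$. Hence $V=V_0+V_1e^{i\theta}+hV_*\in\cS$
satisfies
\begin{equation}\label{solve}
\cR'(u)V\in h^{-1}(H+h^\alpha\cS)\qquad\text{for all }u\in\mathcal U .
\end{equation}

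Suppose that $u\in\mathcal U$ and $\cR(u)=h^\gamma H$, and take $V$
with zero data. If $u-h^{\gamma+1}V\in\mathcal U$, then \eqref{solve}
and the fundamental theorem of calculus give
$\cR(u-h^{\gamma+1}V)\in h^{\gamma+\alpha}\cS$. We first apply this
repeatedly, starting from $w+h\tau w_1$ and $\gamma=1$, until
$\gamma\ge s$. In these steps $H$ and $V$ lie in $\cS^0$. Next we add
$h^sV$, where $V$ corresponds to $H=0$ and data $a_0$. This leaves a
residual in $h^{s-1+\alpha}\cS$. Then we resume the iteration, whose
corrections now lie in $h^{s+\alpha}\cS$. After finitely many steps we
obtain \eqref{uapp}, with $\mathcal Ya=0$. Finally
\[
\frac d{d\tau}\int|a|^2\,dx=2\int\Gamma|a|^2\,dx\ge2\Gamma_0\int|a|^2\,dx,
\]
so $\|a(1)\|_{L^2}\ge e^{\Gamma_0}\epsilon=\epsilon^{-1}$.
\end{proof}

\subsection{A linear estimate}
The first order coefficients of the linearized equation are now large.
We handle them with the weight of Doi \cite{Doi}, the diagonalization
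of Chihara \cite{Chi} and the artificial viscosity used in \cite{KPV}.
Write $\Psi^j$ for the operators with symbols in $S^j_{1,0}$. Besides
the usual calculus we use two results. The sharp G\aa rding inequality
\cite[Section 18.1]{Hor} states that a matrix symbol $b\in S^1_{1,0}$
with $b+b^*\ge0$ satisfies $\Re\la\Op(b)v,v\ra\ge-C\|v\|_{L^2}^2$. The
Coifman--Meyer theorem \cite{CM} states that
$\|[P,a]\|_{L^2\to L^2}\lesssim\|a\|_{W^{1,\infty}}$ for $P\in\Psi^1$.
Applying it to $\nabla Q$, and using duality and interpolation, we get
\begin{equation}\label{cm}
\|[Q,a]\|_{H^{-1/2}\to H^{1/2}}\lesssim\|a\|_{W^{1,\infty}},\qquad
Q\in\Psi^0 .
\end{equation}

\begin{lemma}\label{l:doi}
Let $A_0\cdot\nabla v=B\cdot\nabla v+C\cdot\nabla\bar v$, with matrices
$B,C\in C_c^\infty(\R^d)$. There is $\eta>0$ with the following
property. Let $0<T\le h\le1$ and $0<\nu\le1$. Let $g=g_w+g_1$ be real
and symmetric, let $A_1$ be real linear, and assume that on $[0,T]$
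\begin{equation}\label{pert}
|g_1|+|\nabla g_1|+|A_1|+h|\nabla A_1|\le\eta\la x\ra^{-3}.
\end{equation}
If $v\in C^1([0,T];H^\infty)$ solves
$(L_g+i\nu\Delta^2)v=(A_0+A_1)\cdot\nabla v+f$, then
\[
\|v(t)\|_{L^2}\lesssim\|v(0)\|_{L^2}+\|f\|_{L^1([0,t];L^2)},
\]
uniformly in $h$ and $\nu$.
\end{lemma}

\begin{proof}
Let $\varrho=\la x\ra^{-3/2}$ and
$\|v\|_+^2=\|\varrho v\|_{H^{1/2}}^2+h^{-1}\|v\|_{L^2}^2$, and let
$\|\cdot\|_-$ be the dual norm. Operators in $\Psi^0$ are bounded for
both norms. If $|a|+h|\nabla a|\lesssim\eta\varrho^2$, then by
interpolation multiplication by $\varrho^{-2}a$ has norm $O(\eta)$ for
the norm $\|(h^{-2}-\Delta)^{1/4}\cdot\|_{L^2}$. This and duality give
\begin{equation}\label{neg1}
\|aPv\|_-+\|P(av)\|_-\lesssim\eta\|v\|_+,\qquad P\in\Psi^1 .
\end{equation}
For scalar $Q\in\Psi^0$ we also have
\begin{equation}\label{neg2}
\|[Q,\p_jg_1^{jk}\p_k]v\|_-\lesssim\eta\|v\|_+ .
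\end{equation}
Indeed, the terms with $[Q,\p_j]$ or $[Q,\p_k]$ are covered by
\eqref{neg1}. For $\p_j[Q,g_1^{jk}]\p_k$, put
$\tilde g=\varrho^{-2}g_1$ and note that
\[
\varrho^{-1}[Q,g_1]\varrho^{-1}=[Q,\tilde g]+Q_1\tilde g+\tilde gQ_2,
\qquad Q_1,Q_2\in\Psi^{-1}.
\]
By \eqref{cm}, this maps $H^{-1/2}$ to $H^{1/2}$ with norm $O(\eta)$.

We write $\equiv$ for equality up to errors of three kinds:
$O(\eta\|v\|_+)$ in $\|\cdot\|_-$;
$O(\|v\|_{L^2}+\|f\|_{L^2})$ in $L^2$; and $\nu Pv$ or $\nu P\bar v$
with $P\in\Psi^3$. Put $\mathcal L=L_g+i\nu\Delta^2$ and
$p(x,\xi)=g_w^{jk}\xi_j\xi_k$, where in this proof $\xi$ is the Fourier
variable. Let $S\in\Psi^{-1}$ have symbol $iC\cdot\xi/(2p)$ for
$|\xi|\ge1$. The conjugate equation and \eqref{neg1} give
\[
\mathcal L(S\bar v)\equiv(S\,\p_jg_w^{jk}\p_k+\p_jg_w^{jk}\p_k\,S)\bar v
\equiv-C\cdot\nabla\bar v .
\]
So $v_1=v+S\bar v$ satisfies $\mathcal Lv_1\equiv B\cdot\nabla v_1$.

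Let $q\in S^0_{1,0}$ be real and equal to
$x\cdot\xi/(\la x\ra\sqrt p)$ for $|\xi|\ge1$. With $H_p$ the Hamilton
field of $p$, Lemma~\ref{l:back}(i) gives, for $|\xi|\ge1$,
\[
\sqrt p\,\la x\ra^3H_pq=\la x\ra^2(2p-x\cdot\p_xp)
-2(x\cdot\xi)(x\cdot g_w\xi)\ge|\xi|^2 .
\]
Choose $\Lambda$ so large that the Hermitian part of
$b=\Lambda H_pq-B\cdot\xi$ is at least $\varrho^2\la\xi\ra$ for
$|\xi|\ge1$. Let $v_2=\Op(e^{-\Lambda q})v_1$. By \eqref{neg2},
$\mathcal Lv_2\equiv-i\Op(b)v_2$. The sharp G\aa rding inequality now
gives
\begin{multline*}
\frac12\frac d{dt}\|v_2\|_{L^2}^2+\|\varrho v_2\|_{H^{1/2}}^2
+\nu\|\Delta v_2\|_{L^2}^2\\
\le C_0\big(\eta\|v\|_+^2+\nu\|v\|_{H^{3/2}}^2
+\|v\|_{L^2}(\|v\|_{L^2}+\|f\|_{L^2})\big).
\end{multline*}
By ellipticity, $v=Q'v_2+R_1v+R_2\bar v$ with $Q'\in\Psi^0$ and
$R_1,R_2\in\Psi^{-1}$. So for small $\eta$ the first two terms on the
right are absorbed, up to $O(h^{-1}\|v\|_{L^2}^2)$. For the same
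reason, $\mathcal E=\|v_2\|_{L^2}^2+\|v\|_{H^{-1}}^2$ is comparable to
$\|v\|_{L^2}^2$. The equation gives directly
$\frac d{dt}\|v\|_{H^{-1}}^2\lesssim
\|v\|_{L^2}(h^{-1}\|v\|_{L^2}+\|f\|_{L^2})$. Therefore
$\mathcal E'\lesssim h^{-1}\mathcal E+\|f\|_{L^2}\mathcal E^{1/2}$, and
Gronwall's inequality completes the proof.
\end{proof}

\subsection{The exact solution}
Fix an integer $k\ge2d+8$, larger by at least one than the exponent in
the theorem. For $\nu>0$ let $u$ solve
\[
\cR(u)+i\nu\Delta^2u=0,\qquad u(0)=u^a(0).
\]
This is a semilinear parabolic equation. It has a smooth solution which
continues as long as its $H^k$ norm is bounded. Put $U=u$ if $\kappa=0$
and $U=(u,\nabla u)$ if $\kappa=1$, and define $U^a$ and $U^0$ likewise
from $u^a$ and $w$. Then
\[
(L_{g(U)}+i\nu\Delta^2)U=H(U,\nabla U),
\]
where $H$ is smooth and vanishes to third order at zero. If $N$ is
large and $\nu$ is small in terms of $h$, then $U^a$ solves the same
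system up to an error supported in $|x|\le3$ which is $O(h^{3k+1})$ in
$H^k$. By \eqref{uapp},
\begin{equation}\label{Ua}
|U^a-U^0|\lesssim h^\alpha,\qquad
|\nabla^{j+1}(U^a-U^0)|\lesssim h^{\alpha-j}\quad(j\ge0).
\end{equation}
We claim that, for small $h$, the difference $\Xi=U-U^a$ satisfies
\begin{equation}\label{boot}
\|\Xi(t)\|_{H^k}\le h^{2k},\qquad0\le t\le h .
\end{equation}
Since $\Xi(0)=0$, it suffices to assume this on some interval
$[0,T]\subset[0,h]$ and improve it there.

We first obtain spatial decay. Let
$\mathcal G=(i\p_t+\Delta+i\nu\Delta^2)\Xi$ and $2\le j\le d+5$. By
\eqref{Ua} and \eqref{boot}, $\|\mathcal G\|_{H^j(B_3)}\lesssim h^k$.
Outside $B_3$, $\mathcal G$ is a cubic expression in
$\Xi,\nabla\Xi,\nabla^2\Xi$. Each term in its derivatives of order at
most $j$ has a factor with at most $j$ derivatives, and the other
factors are bounded. So there
$|\nabla^{\le j}\mathcal G|\lesssim|\nabla^{\le j}\Xi|$. For the bounded
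weights $\varpi=\la x\ra/\la x/R\ra$ and $n=1,2$ we obtain, uniformly in
$R\ge1$,
\[
\frac d{dt}\|\varpi^n\Xi\|_{H^j}\lesssim\|\varpi^n\Xi\|_{H^j}
+\|\varpi^{n-1}\Xi\|_{H^{j+3}}+h^k .
\]
Use this with $(n,j)=(1,d+5)$ and then $(2,d+2)$, and let $R\to\infty$.
Sobolev embedding gives
\begin{equation}\label{decay}
|\nabla^{\le2}\Xi|\lesssim h^k\la x\ra^{-2}.
\end{equation}

Next let $v=(h^{|\gamma|}\p^\gamma\Xi)_{|\gamma|\le k}$. Apply
$\p^\gamma$ to the equation for $U$, with $|\gamma|=k$, keeping
$(L_{g(U)}+i\nu\Delta^2)\p^\gamma U$ on the left. On the right, the
terms with $k+1$ derivatives on one factor are linear in
$\nabla^{k+1}U$, with coefficients which are quadratic functions of
$(U,\nabla U)$. Every other term is a smooth function of
$(U,\nabla U)$ times a product
\[
\prod_i\p^{\gamma_i}\nabla U,\qquad|\gamma_i|\le k-1,\qquad
\sum_i|\gamma_i|\le k .
\]
For $|\gamma|<k$ all terms have this last form, with
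$\sum|\gamma_i|\le|\gamma|$. Subtracting the equations for $U^a$, we get
\[
(L_{g(U)}+i\nu\Delta^2)v=A(U,\nabla U)\cdot\nabla v+f,\qquad
\|f\|_{L^2}\lesssim h^{-1}\|v\|_{L^2}+h^{3k+1},
\]
with $A$ quadratic. To verify the bound for $f$, place in $L^2$ the
factor $\Xi$ with the most derivatives. Any other factor $\Xi$ has at
most $\frac k2+1$ derivatives and is bounded by \eqref{boot}, while
$|\p^{\gamma_i}\nabla U^a|\lesssim h^{-|\gamma_i|}$ by \eqref{Ua}. The
terms $\p_j((g(U)-g(U^a))^{jl}\p_l\p^\gamma U^a)$ and those containing
$A(U,\nabla U)-A(U^a,\nabla U^a)$ are estimated in the same way.

Take $A_0=A(U^0,\nabla U^0)$, $A_1=A(U,\nabla U)-A_0$ and
$g_1=g(U)-g_w$. By \eqref{Ua} and \eqref{decay}, the left side of
\eqref{pert} is $O(h^\alpha\la x\ra^{-4})$. So Lemma~\ref{l:doi} applies
for small $h$. With Gronwall's inequality it gives
$\|v\|_{L^2}\lesssim h^{3k+1}$, and hence
$\|\Xi\|_{H^k}\lesssim h^{2k+1}$. This improves \eqref{boot} and proves
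the claim.

Now let $\nu\to0$ with $h$ fixed. The solutions are bounded in
$L^\infty H^k$ and their time derivatives in $L^\infty H^{k-4}$. A
subsequence converges locally to a solution $u\in C([0,h];H^{k-1})$ of
$\cR(u)=0$, with $u(0)=u^a(0)\in C_c^\infty$ and
$\|u-u^a\|_{L^\infty H^{k-1}}\lesssim h^{2k}$. By \eqref{uapp}, as
$h\to0$,
\[
\|u(0)-w\|_{H^s}\to|\xi|^s\epsilon,\qquad
\|u(h)-w\|_{H^s}\to|\xi|^s\|a(1)\|_{L^2}\ge|\xi|^s\epsilon^{-1}.
\]
By Lemma~\ref{l:back}, $\|w\|_{H^s}\le C\epsilon$ with $C$ depending only
on the equation, and $\epsilon$ is arbitrarily small. The theorem
follows with $T=h$.\qed

\end{document}
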